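\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{The Computational Complexity of Dynamic Weighted Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study dynamic weighted matching, in which agents arrive and depart at type-specific Poisson rates and give no warning before they leave. We prove that estimating the value of the optimal online policy to within a small constant relative error is PSPACE-complete, and that computing it to polynomially many bits is EXP-complete. Both lower bounds hold for bipartite markets in which one side never waits. The first result depends on heterogeneous patience: when all departure rates are within a constant factor of each other, estimation with constant error is still NP-hard, but lies in AM.
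\end{abstract}

\section{Introduction}

A ridesharing service, an organ exchange and a game lobby all face the same choice many times a day. They can make the match that is available now, or hold an agent for a better one and risk that the agent leaves. Collina et al.~\cite{CILLN} and Aouad and Sar\i ta\c{c}~\cite{AS} introduced what is now a standard model of this choice. Agents of finitely many types arrive by Poisson processes and stay for exponential times, and the platform maximizes the long-run average value of its matches.

The cost of not knowing the future in this model is now understood. An efficient policy earns half the value of the optimal-in-hindsight policy, and no online policy can guarantee more~\cite{ANNS,KSSW}. But the best that a platform can actually earn is the value $\OPT$ of the optimal \emph{online} policy, and it needs this value to judge how much a better policy could gain. Since the environment is stationary and memoryless, one might hope that a sufficiently strong linear or integer program would approximate $\OPT$ arbitrarily well.

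In this paper we determine the complexity of estimating $\OPT$. The answer depends on the precision required and on how much agents differ in patience.

\begin{center}
\begin{tabular}{llll}
\toprule
Relative error & Departure rates & Complexity & Theorems\\
\midrule
small constant & within a constant factor & NP-hard, in AM & \ref{thm:homog}\\
small constant, or $1/\poly$ & arbitrary & PSPACE-complete & \ref{thm:upper}, \ref{thm:pspace}\\
$2^{-\poly}$ & arbitrary & EXP-complete & \ref{thm:upper}, \ref{thm:exp}\\
\bottomrule
\end{tabular}
\end{center}

The second row is our main result. It implies that no efficiently constructible linear or mixed-integer program is always within a certain constant factor of $\OPT$, unless $\mathrm{PSPACE}=\mathrm{P}^{\mathrm{NP}}$. The third row rules out a polynomial-time algorithm for high-precision estimates without any complexity assumption.

The proofs give two qualitative insights. First, differences in patience can play the role of an order of moves. Hardness proofs for online problems usually schedule choices and random events one after another, and a stationary market has no schedule. Suppose, however, that its queues turn over at very different speeds. At any moment the state of a slow queue was settled long ago, before the agents now in the faster queues arrived. One snapshot of the market is therefore the transcript of a many-round game against nature. When departure rates are comparable, periodic clearing reduces this game to a constant number of rounds.

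Second, a market can remember. Although every agent eventually leaves, match values can induce an optimal policy to store the configuration of a machine in its queues and update it for exponentially many steps. Our upper bound shows that this additional power cannot be seen at inverse-polynomial precision, unless $\mathrm{PSPACE}=\mathrm{EXP}$.

That upper bound is the main technical hurdle. Finite-horizon matching problems are in PSPACE by a recursion over time, but here exponentially many events can occur during the stay of one agent. We instead bound the marginal value of each agent, and use these bounds to solve the Bellman inequalities by a polynomial number of highly parallel iterations.

Our statements concern the optimal value. This is the natural computational problem for a long-run average objective, since a policy can spread any finite computation over time without changing its value. The lower bounds also apply to any algorithm that returns a policy together with a near-optimal guarantee on its value. Our hardness constants are small and not optimized, and the instances in the last two rows use exponentially spread rates, written in binary.

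\subsection{Related Literature}

Collina et al.~\cite{CILLN} gave a $1/8$-competitive policy. Kessel et al.~\cite{KSSW}, Patel and Wajc~\cite{PW}, and Arnosti and Simon~\cite{ArS} obtained better ratios in special cases, and Arnosti et al.~\cite{ANNS} proved the tight ratio of $1/2$ in general.

A second line of work compares with the optimal online policy. When the market is bipartite and one side never waits, Aouad and Sar\i ta\c{c}~\cite{AS} obtain a $(1-1/e)$-approximation. AmaniHamedani et al.~\cite{AAPS} improve this slightly, and note that neither NP-hardness nor APX-hardness was known. AmaniHamedani, Aouad and Saberi~\cite{AAS} give approximation schemes for structured networks and leave heterogeneous departure rates open.

The closest work is that of Yan and Varma~\cite{YV}, who recently showed that impatience makes dynamic matching NP-hard. We have not compared their full statements with Theorem~\ref{thm:homog}(a), and we claim no priority for hardness at the level of NP. Our contributions are the PSPACE and EXP characterizations and the AM upper bound.

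For finite-horizon matching with a fixed arrival order, Papadimitriou et al.~\cite{PPSW} prove PSPACE-hardness of approximation using a theorem of Condon et al.~\cite{CFLS}. They list the Poisson model among the problems whose complexity is open. Teng and Yang~\cite{TY} prove APX-hardness for i.i.d.\ arrivals by a reduction from maximum cut. From these two papers we borrow the idea of inspecting the state with rare arrivals that represent clauses or edges. Papadimitriou and Tsitsiklis~\cite{PT} prove EXP-completeness for the control of closed queueing networks, in which jobs circulate forever.

Our upper bound follows Jain et al.~\cite{JJUW} in deriving a polynomial-space algorithm from parallel multiplicative weights. Lemma~\ref{lem:cube} adapts the multiscale preconditioners used for transshipment by Sherman~\cite{She} and Rozho\v{n} et al.~\cite{RGHZL}.

\section{Preliminaries}

There is a set $X$ of $n$ types. Agents of type $x$ arrive by a Poisson process of rate $\lambda_x>0$, and each departs after an exponential time of rate $\mu_x\in(0,\infty]$, all independently. A type with $\mu_x=\infty$ is \emph{impatient}: its agents can be matched only at the instant they arrive. We set $1/\infty=0$ and $\rho_x=\lambda_x/\mu_x$. Matching agents of types $x$ and $y$, which may be equal, earns $v_{xy}=v_{yx}\ge0$. A market is \emph{one-sided} if every pair of positive value contains exactly one impatient type.

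Following~\cite{CILLN}, an agent is \emph{present} between its arrival and departure times, whether or not it has been matched. It is \emph{available} if it is present and unmatched. We write $Q_x(t)$ for the number of available agents of type $x$. By memorylessness a policy can draw the departures of matched agents itself, so we may assume that it observes presence. It can simulate imaginary agents in the same way.

The market starts empty. An online policy irrevocably matches available agents, using the history so far and its own randomness. Its value is
\[
\liminf_{T\to\infty}\frac1T\,E[\text{reward earned in }[0,T]],
\]
and $\OPT$ is the supremum of this value over online policies.

An instance consists of rational numbers written in binary, with total length $N$. An \emph{$\eps$-estimate} is a number in $[(1-\eps)\OPT,(1+\eps)\OPT]$. Estimation is \emph{hard} for a class if every language in the class can be decided in polynomial time with an oracle for such estimates. It is \emph{complete} if it can also be carried out with the resources of the class.

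\subsection{Poisson Processes}

For a process $Y$ we write $\avg{Y}=\frac1T\int_0^T E[Y(t)]\,dt$. In inequalities between such averages we omit terms that vanish as $T\to\infty$. We use two standard facts throughout.

\begin{fact}\label{fact:present}
The numbers of agents of the various types that are present at time $t$ are independent Poisson variables with means $\rho_x(1-e^{-\mu_xt})\le\rho_x$. Conditioning on the arrival and departure times of one agent does not change the law of the other agents.
\end{fact}

\begin{fact}\label{fact:comp}
Let $Y\ge0$ be a process determined by the history. The expected sum of $Y(t-)$ over arrivals of type $x$ in $[0,T]$ is $T\lambda_x\avg{Y}$. If $\mu_x<\infty$, its expected sum over departures of available agents of type $x$ is $T\mu_x\avg{Q_xY}$.
\end{fact}

\section{An Upper Bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every market, an $\eps$-estimate can be computed in space $\poly(N,1/\eps)$. It can also be computed in time $2^{\poly(N,\log(1/\eps))}$.
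\end{theorem}

\paragraph{Proof Strategy.}
After a small change to the market, the optimal value is given by an exponentially large linear program with one variable $h(S)$ for each state $S$. We show that $h$ can be taken to be Lipschitz in a suitable metric. We also show that it does little harm to violate every constraint by an inverse-polynomial fraction of its natural size. Multiplicative weights then needs only polynomially many rounds, however widely the rates are spread.

We assume that $1/\eps\ge10$ is an integer and compute an $O(\eps)$-estimate, which suffices.

\subsection{Modifying the Market}

We first fix the scale of $\OPT$. Let
\[
\kappa_{xy}=\min\{\lambda_x,\ \lambda_y,\ \lambda_x\lambda_y(1/\mu_x+1/\mu_y)\},\qquad \Lambda=\max_{x,y}v_{xy}\kappa_{xy}.
\]
If $\Lambda=0$, then every valuable pair consists of two impatient types, and $\OPT=0$. So assume $\Lambda>0$.

\begin{lemma}\label{lem:scale}
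$\OPT\ge\Lambda/24$.
\end{lemma}
\begin{proof}
Let $x,y$ attain $\Lambda$, with $\mu_x\le\mu_y$. Label each arrival heads or tails by a fair coin. Keep at most one heads agent of type $x$, and match it to the next tails arrival of type $y$. With $a=\lambda_x/2$ and $b=\lambda_y/2$, this two-state chain makes matches at rate
\[
\frac{ab}{a+b+\mu_x}\ge\frac13\min\{a,b,ab/\mu_x\}\ge\frac{\kappa_{xy}}{24}.\qedhere
\]
\end{proof}

Let $D=n/\eps^3$. Say that $x$ is \emph{abundant for} $y$ if $\lambda_x\ge D\lambda_y$ and $\lambda_x\ge D\min\{\mu_x,\mu_y\}$. An abundant partner is nearly always obtainable, so we replace it by an outside option. The \emph{modified market} differs from the original in three ways.
\begin{enumerate}
\item The match value $v'_{xy}$ is $0$ if either type is abundant for the other, and is $v_{xy}$ otherwise.
\item An available agent of type $y$ may be \emph{removed} at any time for a reward $o_y$. Here $o_y$ is the largest $v_{xy}$ with $x$ abundant for $y$, or $0$ if there is no such $x$.
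\item An arrival that finds $L$ available agents of its own type is lost, where
\[
L=2+\Big\lceil\frac{24v_{\max}}{\eps\Lambda}\sum_x\lambda_x\rho_x\Big\rceil,\qquad v_{\max}=\max_{x,y}v_{xy}.
\]
\end{enumerate}
Let $g$ be the optimal value of the modified market.

\begin{lemma}\label{lem:modify}
$(1-\eps)\OPT\le g\le\OPT/(1-5\eps)$.
\end{lemma}

We prove Lemma~\ref{lem:modify} in Appendix~\ref{app:modify}, by reserving a small share of arrivals to supply the outside options. The purpose of the modification is that, for all $x$ and $y$,
\begin{equation}\label{eq:light}
\lambda_yo_y\le\Lambda\qquad\text{and}\qquad \lambda_xv'_{xy}\min\{1,\ \lambda_y/\mu_x+\lambda_y/\mu_y\}\le2D\Lambda .
\end{equation}
The first inequality holds because $\kappa_{xy}=\lambda_y$ when $x$ is abundant for $y$. For the second, suppose $x$ is not abundant for $y$. Then $\lambda_x\le D\lambda_y$ or $\lambda_x(1/\mu_x+1/\mu_y)\le2D$. In either case $\lambda_x\min\{1,\lambda_y/\mu_x+\lambda_y/\mu_y\}$ is at most $2D\lambda_y$, and hence at most $2D\kappa_{xy}$.

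\subsection{A Linear Program}

A state $S\in\Omega=\{0,\dots,L\}^X$ counts the available agents of each type. We write $S+x$ and $S-x$ for the states with one more and one fewer agent of type $x$. A state is \emph{resting} if it contains no impatient agent. We may assume that an impatient agent who is not matched on arrival is removed, so time passes only in resting states. Define
\[
\ell_x(S)=\frac{\Lambda}{\lambda_x}+\sum_yv'_{xy}\min\{1,\ S_y+\lambda_y/\mu_x\}.
\]
Let $d$ be the shortest-path metric on $\Omega$ in which $S$ and $S+x$ are joined by an edge of length $\ell_x(S)$. Each $\ell_x(S)$ is a sum of terms from a fixed list of $O(n^2)$ rationals. After multiplying all values by an integer of polynomial length, we may therefore assume that all edge lengths are positive integers.

For a candidate value $\theta\ge0$, consider the following constraints on $h:\Omega\to\mathbb R$. They are imposed whenever the states involved lie in $\Omega$, and \eqref{eq:W} is imposed only for resting $S$.
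\begin{align}
\textbf{LP}(\theta):\qquad v'_{xy}+h(S)-h(S+x+y)&\le0,\label{eq:M}\\
o_x+h(S)-h(S+x)&\le0,\label{eq:R}\\
\sum_{x:S_x<L}\lambda_x\big(h(S+x)-h(S)\big)+\sum_{x:S_x>0}\mu_xS_x\big(h(S-x)-h(S)\big)-\theta&\le0.\label{eq:W}
\end{align}
Define the \emph{sizes} of these three constraints to be, respectively,
\[
\ell_x(S+y)+\ell_y(S+x),\qquad \ell_x(S),\qquad \theta+\sum_{x:S_x<L}\lambda_x\ell_x(S)+\sum_{x:S_x>0}\mu_xS_x\ell_x(S-x).
\]
Let $f_i(h)$ be the left side of constraint $i$ divided by its size. It is affine in $h$ and does not change when a constant is added to $h$.

\begin{lemma}\label{lem:lp}
\begin{enumerate}
\item[(a)] If $\theta\ge g$, then some $1$-Lipschitz $h$ has $f_i(h)\le0$ for all $i$.
\item[(b)] If $\delta\ge0$ and some $h$ has $f_i(h)\le\delta$ for all $i$, then $g\le(1+\delta)\theta+10\delta n^2D\Lambda$.
\item[(c)] If $h$ is $\alpha$-Lipschitz, then $|f_i(h)|\le1+\alpha$ for all $i$.
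\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $V_\beta(S)$ be the optimal reward from state $S$, discounted at rate $\beta>0$. The options of matching, removing, and waiting for the next event show that $V_\beta$ satisfies \eqref{eq:M} and \eqref{eq:R}, and satisfies \eqref{eq:W} with $\beta V_\beta(S)$ in place of $\theta$. In particular $V_\beta(S+x)\ge V_\beta(S)$.

From state $S$ we can imitate the optimal policy for $S+x$ using one imaginary agent of type $x$. We remove any real agent that the imitated policy matches to the imaginary one or loses to the cap $L$. We forgo only the reward in which the imaginary agent takes part. It is matched to type $y$ only if $S_y\ge1$ or an agent of type $y$ arrives during its stay, which has probability at most $\min\{1,S_y+\lambda_y/\mu_x\}$. Since also $o_x\le\Lambda/\lambda_x$, we get $V_\beta(S+x)-V_\beta(S)\le\ell_x(S)$. Thus $V_\beta$ is $1$-Lipschitz.

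A finite discounted decision process has an optimal deterministic stationary policy~\cite{Put}. There are finitely many such policies, so one is optimal along a sequence $\beta\to0$. Along this sequence $\beta V_\beta(0)$ tends to the average value of that policy, which is at most $g$. By the Lipschitz bound every $\beta V_\beta(S)$ has the same limit. Take $h$ to be a limit point of $V_\beta-V_\beta(0)$.

(b) Fix any policy, and let $S(t)$ be its state. By Fact~\ref{fact:comp}, the expectation of
\[
(\text{reward in }[0,T])+h(S(T))-h(0)-\theta T
\]
equals the expected sum of the left sides of \eqref{eq:M} and \eqref{eq:R} over the actions taken, plus the expected time integral of the left side of \eqref{eq:W}. It is therefore at most $\delta$ times the corresponding expected total of sizes.

By Fact~\ref{fact:comp} again, this total is $\theta T$ plus at most two charges per agent, one when it arrives and one when it ceases to be available. Each charge to an agent of type $x$ has the form $\ell_x(S)$, where $S$ counts the \emph{other} agents available at some moment of its stay. Let $Z_y$ be the number of other agents of type $y$ whose stays overlap its own. Then $S_y\le Z_y$, and $E[Z_y]\le\lambda_y/\mu_y+\lambda_y/\mu_x$ by Fact~\ref{fact:present}. So each charge has expectation at most
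\[
\frac\Lambda{\lambda_x}+2\sum_yv'_{xy}\min\{1,\ \lambda_y/\mu_x+\lambda_y/\mu_y\}.
\]
By \eqref{eq:light}, charges accrue at rate at most $2(n\Lambda+4n^2D\Lambda)\le10n^2D\Lambda$. Divide by $T$ and let $T\to\infty$.

(c) This follows from the definition of the sizes, because $\ell_x$ is nondecreasing in $S$, $v'_{xy}\le\ell_x(S+y)$, and $o_x\le\ell_x(S)$.
\end{proof}

\subsection{Solving the Program in Polynomial Space}

We need to optimize linear objectives over Lipschitz functions. The next lemma, proved in Appendix~\ref{app:cube}, lets us optimize over a cube instead.

\begin{lemma}\label{lem:cube}
Let $(\Omega,d)$ be a finite metric space with $|\Omega|\ge2$ and integer distances at most $2^J$. There is an explicit linear map $A$ from a cube $[-1,1]^{(J+2)|\Omega|^2}$ to functions on $\Omega$ such that:
\begin{enumerate}
\item[(a)] every $1$-Lipschitz function equals $Ac$ plus a constant, for some $c$ in the cube;
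\item[(b)] for every $c$ in the cube, $Ac$ is $\alpha$-Lipschitz, where $\alpha=48(J+2)\lceil\ln|\Omega|\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:lp}(a) and (b), $g$ is the least $\theta\ge0$ for which LP$(\theta)$ is feasible. This is a linear program of size $2^{\poly(N,\log(1/\eps))}$, so Lemma~\ref{lem:modify} gives the time bound.

For the space bound, let $I$ be the number of constraints, and set
\[
F_i(c)=f_i(Ac),\qquad W=1+\alpha,\qquad \delta=\frac{\eps}{240n^2D},\qquad \xi=\frac{\delta}{2W},\qquad R=\Big\lceil\frac{4W^2\ln I}{\delta^2}\Big\rceil .
\]
The quantities $J$, $\ln|\Omega|$ and $\ln I$ are polynomial in $N$ and $1/\eps$, and hence so is $R$. By Lemmas~\ref{lem:lp}(c) and~\ref{lem:cube}(b), $|F_i|\le W$ on the cube. To test $\theta$, start with weights $u_i=1$ and repeat the following steps $R$ times.
\begin{enumerate}
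\item Choose a vertex $c$ of the cube that minimizes $\sum_iu_iF_i(c)$, by reading the sign of each coefficient. If the minimum is positive, reject.
\item Multiply each $u_i$ by $1+\xi F_i(c)/W$.
\end{enumerate}
Accept if no round rejects.

If $\theta\ge g$, the test accepts by Lemmas~\ref{lem:lp}(a) and~\ref{lem:cube}(a). Conversely, suppose it accepts, and let $\bar c$ be the average of the chosen vertices $c^1,\dots,c^R$. We use the usual multiplicative-weights argument~\cite{AHK}. The total weight never increases, so for each $i$,
\[
\ln I\ \ge\ \sum_{r=1}^R\ln\big(1+\xi F_i(c^r)/W\big)\ \ge\ \frac{\xi R}{W}F_i(\bar c)-R\xi^2 .
\]
Hence $F_i(\bar c)\le\delta$, and Lemma~\ref{lem:lp}(b) gives $g\le(1+\delta)\theta+\eps\Lambda/24$. By Lemmas~\ref{lem:scale} and~\ref{lem:modify}, the least nonnegative multiple of $\eps\Lambda/24$ that is accepted is an $O(\eps)$-estimate. We find it by testing the multiples in order and reusing space.

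It remains to run one test in polynomial space. The metric $d$ is obtained by $\lceil\log_2|\Omega|\rceil$ min-plus squarings of an explicit matrix. By formula~\eqref{eq:A}, the coefficients of the $F_i$ are then rationals with $2^{\poly}$ bits, obtained by a constant number of stages of iterated addition and multiplication. Put them over a common denominator. Each round consists of a constant number of further such stages and of comparisons. Each weight is a product of at most $R$ factors with $2^{\poly}$ bits.

All these operations have uniform circuits of depth polylogarithmic in their input length. The test is therefore computed by a polynomial-space uniform circuit of size $2^{\poly}$ and polynomial depth. Such a circuit can be evaluated in polynomial space~\cite{Bor}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\begin{theorem}\label{thm:pspace}
There is a constant $\eps_0>0$ such that computing an $\eps_0$-estimate is PSPACE-hard, even for one-sided markets.
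\end{theorem}

\begin{theorem}\label{thm:exp}
If $\eps$ is part of the input and is written in binary, then computing an $\eps$-estimate is EXP-hard, even for one-sided markets.
\end{theorem}

\paragraph{Proof Strategy.}
We represent a bit by whether a queue is nonempty. We then build a market whose value is a known constant plus the time average of a cut function of these bits. The two theorems follow from different choices of the graph and of the speeds at which the bits can change.

\subsection{From Formulas to Markets}

Consider a graph with edge set $\mathcal E$, positive edge weights $w_e$, total weight $w$, and weighted degrees $w_u$. It has a \emph{ground} vertex $0$ whose bit $z_0$ is always $0$. For an assignment $z$ of bits to the vertices, $\cut(z)$ is the weight of the edges whose endpoints differ. The following gadget is standard.

\begin{lemma}\label{lem:gadget}
From a 3CNF formula with total clause weight $M$ one can construct in polynomial time a graph with $w\le13M$. Its vertices are the ground, the variables, and some auxiliary vertices. For each assignment to the variables, the maximum of $\cut$ over the auxiliary bits is $w-3M$ plus the weight of the satisfied clauses.
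\end{lemma}
\begin{proof}
Pad each clause to three literals by repetition. For its $i$th literal, attach to the variable a new path ending in a vertex $t_i$. The path has length one if the literal is negated and length two otherwise. Add new vertices $a,a'$, the edge $aa'$, and the triangles $t_1t_2a$ and $a't_30$. Each of these at most $13$ edges gets the weight of the clause.

Each triangle has an uncut edge. If only two edges are uncut, then each $t_i$ equals its literal, $a\ne a'$, and neither triangle is monochromatic. This is impossible when $t_1=t_2=t_3=0$. Otherwise it is achieved by $a=1-(t_1\vee t_2)$. An unsatisfied clause can set $t_1=1$ at the cost of one path edge. So the least number of uncut edges is two for a satisfied clause and three for an unsatisfied one.
\end{proof}

\paragraph{Defining the Market.}
Declare each vertex other than the ground to be either \emph{controlled} or \emph{random}. The market has three kinds of types, and all values not listed are zero.
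\begin{itemize}
\item Each vertex $u\ne0$ has a \emph{stock} type, also called $u$, with finite rates $\lambda_u$ and $\mu_u$. We set $z_u(t)=\ind{Q_u(t)>0}$.
\item Each controlled vertex $u$ has an impatient \emph{outlet} type with arrival rate $\gamma_u$. Matching it with stock $u$ earns $w_u/\mu_u$.
\item Each edge $e$ has an impatient \emph{probe} type with arrival rate $\eta/|\mathcal E|$. Matching it with the stock of an endpoint of $e$ earns $2w_e|\mathcal E|/\eta$.
\end{itemize}
We may restrict attention to policies that make no match of value zero, since a policy can ignore the two agents instead. Each event then changes at most one bit of $z$. Let $\mu_{\min}$ be the least departure rate, and define
\[
B=\sum_{u\text{ controlled}}w_u\rho_u+\sum_{u\text{ random}}w_u(1-e^{-\rho_u}).
\]

\begin{lemma}\label{lem:account}
The expected reward per unit time of any policy is at most $B+\avg{\cut(z)}$. If the policy matches every probe that it can, then this reward is at least
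\[
B+\avg{\cut(z)}-\sum_{u\text{ controlled}}w_u\avg{Q_u-z_u}-\frac{2w\eta}{\mu_{\min}} .
\]
\end{lemma}
\begin{proof}
We have $2(z_u\vee z_{u'})=\ind{z_u\ne z_{u'}}+z_u+z_{u'}$. So by Fact~\ref{fact:comp}, probes earn at rate at most $\avg{\cut(z)}+\sum_uw_u\avg{z_u}$, with equality if they are matched whenever possible.

For controlled $u$, stock arrives at rate $\lambda_u$, departs unmatched at rate $\mu_u\avg{Q_u}$, and goes to probes at a rate between $0$ and $\eta$. The rest goes to the outlet. The outlet therefore earns at rate $w_u(\rho_u-\avg{Q_u})$, less an amount between $0$ and $w_u\eta/\mu_u$.

For random $u$, only probes take stock. The expected number of its agents that are present but matched is thus at most $\eta/\mu_u$. By Fact~\ref{fact:present}, $\avg{z_u}$ is $1-e^{-\rho_u}$, less an amount between $0$ and $\eta/\mu_u$.

Add these contributions, using $Q_u\ge z_u$ and $\sum_uw_u\le2w$.
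\end{proof}

Let $b_u(t)\in\{0,1\}$ be a \emph{target} for a controlled vertex $u$, determined by the history. A policy \emph{tracks} $b_u$ if it matches an arriving outlet agent of $u$ exactly when $Q_u>b_u$. We call $(Q_u-b_u)^+$ the \emph{surplus} of $u$, and say that $u$ is \emph{short} if $Q_u<b_u$. Note that $Q_u-z_u$ is at most the surplus, and that $z_u\ne b_u$ only if $u$ is short or has a surplus. Our tracking policies will always match every probe that they can.

\begin{lemma}\label{lem:track}
Suppose $b_u$ changes with intensity at most $\phi$ at all times, and $\gamma_u\ge2(\lambda_u+\phi)$. Under tracking,
\[
\avg{(Q_u-b_u)^+}\le\frac{2(\lambda_u+\phi)}{\gamma_u},\qquad \avg{\ind{u\text{ is short}}}\le\frac{\mu_u+\phi+\eta}{\lambda_u}.
\]
\end{lemma}
\begin{proof}
The surplus rises by one with intensity at most $\lambda_u+\phi$. While positive, it falls with intensity at least $\gamma_u$. It is thus dominated by an $M/M/1$ queue of load $(\lambda_u+\phi)/\gamma_u\le1/2$, whose mean is at most twice its load.

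After time $0$, the vertex becomes short only when its target changes, a probe takes its stock, or its only available agent departs. These events have average rate at most $\phi+\eta+\mu_u$. Every arrival of stock during a short period ends that period. The second bound now follows from Fact~\ref{fact:comp}.
\end{proof}

\subsection{Constant Precision}

In a \emph{stochastic formula} the variables are set in a fixed order. Some are set by fair coins, and the others by a player who sees all earlier variables. The value of the formula is the largest expected number of satisfied clauses.

\begin{fact}[{Condon et al.~\cite[Theorem 3.3]{CFLS}}]\label{fact:cfls}
For some constant $\eps_1>0$, it is PSPACE-hard to estimate the value of a stochastic 3CNF formula to within relative error $\eps_1$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
Apply Lemma~\ref{lem:gadget} to a stochastic formula, with equal clause weights scaled so that $w=1$. Number the vertices other than the ground $1,\dots,m$, listing the variables in order and then the auxiliary vertices. The coin variables are random, and all other vertices are controlled.

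Let $\val$ be the largest expected cut when the bits are set in this order. It equals $1-3M$ plus the weighted value of the formula, and that weighted value is at least $M/2\ge1/26$. By Fact~\ref{fact:cfls}, it is PSPACE-hard to find $\val$ to within $\eps_1/26$.

Let $K$ be a large integer constant and let $s_u=K^{4u}$ for $0\le u\le m$. Choose a rational $\rho\in[\ln2-\frac1{Km},\ln2]$. Set $\eta=1$, $\mu_u=s_u$, and
\[
\lambda_u=Ks_u,\quad\gamma_u=K^2s_u\quad(u\text{ controlled}),\qquad\qquad\lambda_u=\rho s_u\quad(u\text{ random}).
\]
These numbers have polynomial length. We show that
\begin{equation}\label{eq:val}
|\OPT-B-\val|=O(1/K),
\end{equation}
with an absolute implied constant. This proves the theorem. Indeed, $B$ is easy to approximate and $\OPT\le B+1\le2K+1$, so a $K^{-2}$-estimate determines $\val$ to within $O(1/K)$.

\medskip\noindent\textbf{Lower bound on $\OPT$.}
For random $u$, let $b_u(t)$ indicate that an agent of type $u$ is present. For controlled $u$, let $b_u(t)$ be the move of an optimal deterministic strategy when the earlier coins are the current bits $b_{u'}(t)$. This target changes with intensity at most $\sum_{u'<u}s_{u'}\le s_u$. Track these targets.

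By Lemma~\ref{lem:track}, each controlled $u$ has $\avg{Q_u-z_u}=O(1/K)$ and $\avg{\ind{z_u\ne b_u}}=O(1/K)$. For random $u$, the probability that $z_u\ne b_u$ is at most $\eta/\mu_u\le1/K$, as in the proof of Lemma~\ref{lem:account}. Since $\sum_uw_u\le2$, it follows that $\avg{\cut(z)}\ge\avg{\cut(b)}-O(1/K)$.

As $t\to\infty$, the random coordinates of $b(t)$ tend in law to independent bits with mean $1-e^{-\rho}$. This law is within total variation distance $1/K$ of the uniform one. Hence $\avg{\cut(b)}\ge\val-1/K$, and Lemma~\ref{lem:account} gives $\OPT\ge B+\val-O(1/K)$.

\medskip\noindent\textbf{Upper bound on $\OPT$.}
Fix any policy and a time $t\ge1$. We show that $z(t)$ is close to a legal play $y$ of the game. Define
\[
t_u=t-\frac1{K^3s_u}\qquad(0\le u\le m).
\]
Then $t_0<\dots<t_m<t$, and $s_u(t_u-t_{u-1})=K-K^{-3}$.

For controlled $u$, let $y_u=z_u(t_u)$. Whatever the policy does, $z_u$ changes with intensity at most $\lambda_u+\gamma_u+\mu_u+\eta\le4K^2s_u$. So $\Pr[y_u\ne z_u(t)]\le4/K$.

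For random $u$, let $y'_u$ indicate that some agent of type $u$ arrives in $(t_{u-1},t_u]$ and is present at $t_u$. This bit is independent of the history up to $t_{u-1}$. By Fact~\ref{fact:present}, its mean lies in $[\frac12-O(1/K),\frac12]$. Use a fresh coin to raise it to a fair bit $y_u$, so that $\Pr[y_u\ne y'_u]=O(1/K)$. We have $z_u(t)=y'_u$ unless one of the following occurs:
\begin{itemize}
\item an agent of type $u$ that arrived by $t_{u-1}$ is still present at $t_u$;
\item an agent of type $u$ arrives or departs in $(t_u,t]$;
\item a probe arrives in $(t_{u-1},t]$.
\end{itemize}
These events have probabilities at most $e^{1-K}$, $2K^{-3}$ and $K^{-3}$, respectively. Summing over vertices with weights $w_u$ gives $E[\cut(z(t))]\le E[\cut(y)]+O(1/K)$.

The bits $y_1,\dots,y_{u-1}$ are determined by the history up to $t_{u-1}$, the randomness of the policy, and the earlier fresh coins. So for random $u$, the bit $y_u$ is fair and independent of them. Now consider the optimal continuation value of the game after the prefix $y_1,\dots,y_u$. It cannot increase at a controlled vertex, and its expectation is unchanged at a random vertex. Hence $E[\cut(y)]\le\val$. Lemma~\ref{lem:account} gives $\OPT\le B+\val+O(1/K)$, which proves \eqref{eq:val}.
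\end{proof}

\subsection{Exponential Precision}

\begin{fact}[Fortnow and Lund~\cite{FL}]\label{fact:fl}
Every language in EXP has a public-coin interactive proof, with completeness $2/3$ and soundness $1/3$, whose verifier uses polynomial space and exponential time.
\end{fact}

Fix such a verifier and an input. We may assume that in each step the prover supplies a bit $\sigma$ and then a fair public coin $r$ is tossed, either of which may be ignored. Add a counter so that each run lasts exactly $2^p$ steps, with $p$ polynomial. The run reports its decision in its last configuration and then restarts.

This gives configurations $a\in\{0,1\}^k$, with $k$ polynomial, a transition function $f(a,\sigma,r)$, and an indicator $\mathrm{acc}(a)$ of accepting final configurations. Both functions are computable in polynomial time. Let $V(a)$ be the largest probability with which the current run can be made to accept, let $i(a)\in\{0,\dots,2^p-1\}$ be the counter, and let $a_0$ be the initial configuration. Put $g=2^{-p}V(a_0)$ and $h(a)=V(a)+g\,i(a)\in[0,2]$. Checking final and nonfinal configurations separately gives
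\begin{equation}\label{eq:bellman}
\mathrm{acc}(a)+\max_\sigma\frac12\sum_{r\in\{0,1\}}h(f(a,\sigma,r))=g+h(a).
\end{equation}
We must distinguish $g\ge\frac23\,2^{-p}$ from $g\le\frac13\,2^{-p}$.

\paragraph{Defining the Registers.}
We use two registers that are updated alternately, as in a clocked flip-flop. The \emph{state register} stores a word $a$, and the \emph{move register} stores a word $(a,\sigma)$. Each bit of a word is encoded in four controlled vertices, as $1100$ or $0011$. Let $m=4(2k+1)$ be the number of these vertices.

A register \emph{holds} a word if its bits equal the encoding of the word. It \emph{covers} the word if its bits are coordinatewise at least the encoding. A register that holds a word covers no other word, even after one more bit is raised.

Set $\rho=2^{-p}/100$ and $\lambda=100m^2/\rho^2$. Each register vertex has arrival rate $\lambda$, departure rate $1/\lambda$, and an outlet rate $\gamma$ chosen below. We will also take $\eta\le1/\lambda$. There are two random \emph{clock} vertices, with bits $c_0$ and $c_1$, arrival rate $\rho$, and departure rate $1$. Under any policy the clock changes with intensity at most $3$, and
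\begin{equation}\label{eq:clock}
\Pr[c_0\vee c_1=1]\le2\rho,\qquad\Pr[c_0=c_1=1]\le\rho^2 .
\end{equation}
The clock determines a phase.
\begin{itemize}
\item If $c_0=c_1=0$, the phase is \emph{idle} and the state register is \emph{locked}. The system is \emph{ready} if the registers hold $a$ and $(a,\sigma)$, for some $a$ and $\sigma$.
\item Otherwise the phase is the least $r$ with $c_r=1$, and the move register is locked. The system is ready if the move register holds some $(a,\sigma)$ and the state register holds $f(a,\sigma,r)$.
\end{itemize}
Define a payoff on the register and clock bits by
\begin{align*}
\Phi={}&2\rho\cdot\ind{\text{idle, and the state register holds some $a$ with }\mathrm{acc}(a)=1}\\
&-7\cdot\ind{\text{not ready}}-2m\lambda\cdot\ind{\text{the locked register holds no word}}.
\end{align*}

Up to a constant, $\Phi$ is a positive combination of three predicates with polynomial-size circuits. Introduce a variable for each gate. Give each output gate a unit clause whose weight is its coefficient. Give each clause that defines a gate a weight equal to the sum of the three coefficients, so that violating it never helps. Now apply Lemma~\ref{lem:gadget}. We obtain a graph, which does not depend on $\gamma$ or $\eta$, in which the maximum of $\cut$ over the gate and auxiliary bits is $\Phi+C$ for a known constant $C$. Declare the gate and auxiliary vertices to be controlled, and call them \emph{helpers}.

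\begin{lemma}\label{lem:expsound}
$\OPT\le B+C+2\rho g+10\rho^2$.
\end{lemma}
\begin{proof}
Fix a policy. By Lemma~\ref{lem:account} it suffices to show $\avg{\Phi}\le2\rho g+10\rho^2$. Define a potential $\Psi\in[0,2]$ by
\[
\Psi=\begin{cases}\max\{h(a):\text{the state register covers }a\}&\text{in the idle phase},\\
\max\{h(f(a,\sigma,r)):\text{the move register covers }(a,\sigma)\}&\text{in phase }r,\end{cases}
\]
where an empty maximum is $0$. The drift of $\Psi$ is the sum, over possible jumps, of the intensity times the change in $\Psi$. Since $\Psi$ is bounded, its average drift tends to zero. We bound $\Phi$ plus the drift.

Lowering a register bit never increases $\Psi$. Raising one does not change $\Psi$ if the locked register holds a word. Otherwise raises contribute at most $2m\lambda$ to the drift, which the last term of $\Phi$ cancels. It remains to consider the clock and the first two terms of $\Phi$.
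\begin{itemize}
\item If the system is not ready, they contribute at most $6+2\rho-7\le0$.
\item If it is ready and idle, they contribute $\rho\sum_rh(f(a,\sigma,r))-2\rho h(a)+2\rho\,\mathrm{acc}(a)$. By \eqref{eq:bellman} this is at most $2\rho g$.
\item If it is ready and exactly one clock bit is on, a return to the idle phase leaves $\Psi$ unchanged. The other clock bit contributes at most $2\rho$ in absolute value.
\item If it is ready and both clock bits are on, they contribute at most $6$ in absolute value.
\end{itemize}
By \eqref{eq:clock}, the last two cases contribute at most $10\rho^2$ in expectation.
\end{proof}

\begin{lemma}\label{lem:expcomplete}
The remaining rates can be chosen in polynomial time so that $\OPT\ge B+C+2\rho g-16\rho^2$.
\end{lemma}
\begin{proof}
We maintain a target word for each register, starting with $a_0$ in the state register. At time $0$, and whenever the phase changes, we reset the target of the unlocked register so that the targets are ready. In the idle phase we choose $\sigma$ to attain the maximum in \eqref{eq:bellman}. The target of a register does not change while it is locked or at the moment it becomes locked.

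Let $\Phi^*$ and $\Psi^*$ be the payoff and potential computed from the targets and the actual clock. The case analysis of Lemma~\ref{lem:expsound} applies to them. The first case never occurs, and the second holds with equality. Hence
\[
\avg{\Phi^*}\ge2\rho g(1-2\rho)-10\rho^2\ge2\rho g-14\rho^2 .
\]

Track the targets. Then $\Phi^*-\Phi$ is at most $8$ if some register bit differs from its target, plus $2m\lambda$ if some locked bit does. We first bound the loss from short vertices. By Lemma~\ref{lem:track} with $\phi=3$, each register vertex is short for at most a fraction $5/\lambda$ of the time.

A vertex becomes both locked and short in one of two ways. It may lose its last agent to a departure or a probe, at rate at most $2/\lambda$. Or the phase may change while it is already short, at average rate at most $15/\lambda$. Every arrival of its stock ends this condition, so the condition holds for at most a fraction $17/\lambda^2$ of the time. The total loss from short vertices is at most
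\[
8m\cdot\frac5\lambda+2m^2\lambda\cdot\frac{17}{\lambda^2}\le\frac{74m^2}{\lambda}\le\rho^2 .
\]

We choose the remaining rates in order, so that each of three further losses is at most $\rho^2/3$.
\begin{enumerate}
\item Register surpluses, including their term in Lemma~\ref{lem:account}, cost at most $(8m+2m^2\lambda+2w)\cdot2(\lambda+3)/\gamma$. Take $\gamma$ large enough.
\item Let the helpers track an assignment that maximizes $\cut$ given the actual register and clock bits. These targets change with intensity at most $\phi=m(\lambda+\gamma+1)+3$. Give each helper $\mu_u=1$, $\lambda_u=s^2$ and $\gamma_u=s^3$, where $s\ge\phi$. By Lemma~\ref{lem:track}, helper errors and surpluses cost $O(w/s)$. Take $s$ large enough.
\item The last term in Lemma~\ref{lem:account} is $2w\eta\lambda$. Take $\eta\le1/\lambda$ small enough.
\end{enumerate}
All these numbers have polynomial length, and Lemma~\ref{lem:account} gives the claim.
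\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Recall that $2^{-p}=100\rho$. By Lemmas~\ref{lem:expsound} and~\ref{lem:expcomplete}, $\OPT-B-C$ is at least $117\rho^2$ if the input is in the language, and at most $77\rho^2$ otherwise. We can compute $B+C$ to within $\rho^2$ in polynomial time. Since $\OPT\le B+w\le2^{\poly}$, an $\eps$-estimate with $\eps=2^{-\poly}$ distinguishes the two cases.
\end{proof}

\section{Comparable Departure Rates}

The last theorem shows that the PSPACE-hardness of Theorem~\ref{thm:pspace} requires heterogeneous departure rates, unless PSPACE collapses to the polynomial hierarchy. Recall that AM is the class of promise problems with constant-round public-coin interactive proofs~\cite{BM}.

\begin{theorem}\label{thm:homog}
\begin{enumerate}
\item[(a)] For some constant $\eps>0$, computing an $\eps$-estimate is NP-hard for bipartite markets in which every departure rate is $1$.
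\item[(b)] Fix $\eps>0$ and an integer $H\ge1$. Consider markets whose departure rates are finite and within a factor $H$ of each other. Given such a market and $\theta>0$, distinguishing $\OPT\ge\theta$ from $\OPT\le(1-\eps)\theta$ is in AM.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
For ordinary 3CNF formulas, it is NP-hard to estimate the largest number of satisfiable clauses to within some constant relative error~\cite{ALMSS}. Apply Lemma~\ref{lem:gadget} with $w=1$, and make all vertices other than the ground controlled. Take $\lambda_u=K$, $\gamma_u=K^2$ and $\eta=K^{-2}$. Give every type, including outlets and probes, departure rate $1$. Let $k_e\le2K$ be the total arrival rate of the stock types of edge $e$, and multiply the value of probe $e$ by $1+k_e$.

A probe that finds no stock on arrival can be matched only if suitable stock arrives during its stay. This has probability $k_e/(1+k_e)$. So the probes of $e=\{u,u'\}$ earn at rate at most $2w_e(k_e+\avg{z_u\vee z_{u'}})$. The rest of the proof of Lemma~\ref{lem:account} is unchanged, and gives
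\[
\OPT\le B'+\max_z\cut(z),\qquad\text{where }B'=B+2\sum_ew_ek_e\le6K .
\]

Now track a fixed maximum cut, using outlet agents only on arrival, and match each probe as soon as possible. This attains the bound on probes, except possibly for probes whose stay overlaps that of another probe. An overlap has probability at most $2\eta$, so the loss is at most $4(1+2K)\eta=O(1/K)$. Lemma~\ref{lem:track} still applies, if we view stock taken by a waiting probe as an arrival followed by a probe match. Thus $\OPT\ge B'+\max_z\cut(z)-O(1/K)$. Take $K$ to be a large constant and $\eps=K^{-2}$.
\end{proof}

\begin{proof}[Proof of (b)]
It suffices to obtain a gap of $O(\eps)$, where $1/\eps$ is an integer. As before, assume $\Lambda>0$. Rescale time so that $1\le\mu_x\le H$, and set $s=\lceil\ln(1/\eps)\rceil$ and $T=s/\eps$. Let $U$ be the optimal expected reward in $[0,T]$ when the market starts with independent Poisson$(\rho_x)$ numbers of available agents. Extra agents never hurt, so by Fact~\ref{fact:present} no policy earns more than $U$ in expectation in any window of length $T$. Hence $\OPT\le U/T$.

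Conversely, repeat the following cycle. Ignore all earlier agents, and make no matches for time $s$. Add Poisson$(\rho_xe^{-\mu_xs})$ imaginary agents of each type $x$. Then follow the policy for $U$, without telling it which agents are imaginary. Given everything that policy sees, each agent is imaginary with probability at most $\eps$. So $\OPT\ge(1-2\eps)U/(T+s)$.

Next, postpone every match to the next multiple of $\eps/H$. By memorylessness its two agents survive with probability at least $1-2\eps$. So if $U'$ is the analogue of $U$ for policies that act only at these times, then $U'/T=(1\pm O(\eps))\OPT$.

There are only $TH/\eps+1$ such times, which is a constant. Backward induction therefore expresses $U'$ by a constant number of nested maxima and expectations. The maxima range over vectors of match counts. The expectations range over vectors of survivors and newcomers, whose probabilities are products of binomial and Poisson terms.

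The reward is at most $v_{\max}$ times the total number of agents, which is Poisson with mean at most $2^{\poly}$. Also $\OPT\ge2^{-\poly}$ by Lemma~\ref{lem:scale}. At a further relative error of $\eps$, we may thus discard counts above some $2^{\poly}$ and evaluate each probability to polynomially many bits. This evaluation takes polynomial time by the standard series for $\exp$ and $\log\Gamma$. After clearing denominators, we have a constant-depth expression in nonnegative integers of polynomial length.

Call an integer function $F\ge0$ of polynomial length \emph{certifiable} if, for each constant $\zeta>0$, distinguishing $F(a)\ge j$ from $F(a)<(1-\zeta)j$ is in AM. This property is preserved by adding or multiplying by a nonnegative polynomial-time function. It is also preserved by a maximum over strings of polynomial length, since the prover can name the maximizer.

For a sum $\sum_bF(a,b)$, collapse the protocol for $F$ to one random string and one reply~\cite{BM}. Amplify it until, with high probability, a single random string is correct for all pairs $(b,j)$. The pairs with $j\ge1$ that have an accepting reply then form an NP set. Its size lies between $\sum_bF(a,b)$ and $(1-\zeta)^{-1}\sum_bF(a,b)$. The protocol of Goldwasser and Sipser~\cite{GS} certifies a lower bound on the size of an NP set to within any constant relative error, in a constant number of rounds. So the sum is certifiable. Applying these closure properties a constant number of times certifies our expression for $U'$.
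\end{proof}

\appendix

\section{Omitted Proofs}

\subsection{Value of the Modified Market}\label{app:modify}

We prove Lemma~\ref{lem:modify}. Let $\OPT'$ be the optimal value of the modified market without the cap $L$. Then $\OPT'\ge\OPT$, since a match whose value was set to zero can be replaced by removing both agents. Clearly $g\le\OPT'$.

The capped market can imitate an uncapped policy by treating lost arrivals as imaginary. An arrival of type $x$ is lost only if $L$ others of its type are present. This has probability at most $\rho_x/L$ and costs at most $v_{\max}$. By Lemma~\ref{lem:scale},
\[
g\ge\OPT'-\eps\Lambda/24\ge(1-\eps)\OPT .
\]

It remains to show that $\OPT\ge(1-5\eps)\OPT'$. Fix a policy $\pi$ for the uncapped modified market. In the original market, give each arrival an independent mark. For each type $y$ it is \emph{reserved for $y$} with probability $\eps/n$, and with the remaining probability $1-\eps$ it is unreserved. Simulate $\pi$ on all agents without revealing the marks. Carry out each of its matches in which both agents are unreserved. The marks are independent of the simulation, so actions involving only unreserved agents account for at least a fraction $1-2\eps$ of its expected reward.

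We must also turn removals of unreserved agents into matches. Fix $y$ with $o_y>0$, and let $x$ be an abundant type with $v_{xy}=o_y$. Note that $x\ne y$. Agents of type $x$ reserved for $y$ arrive at rate $a=\eps\lambda_x/n$. By abundance,
\[
\lambda_y\le\eps^2a\qquad\text{and}\qquad\min\{\mu_x,\mu_y\}\le\eps^2a .
\]
We show how to use these agents so that removals of type $y$ fail to become matches at rate at most $3\eps\lambda_y$.

\medskip\noindent\textbf{Case 1: $\mu_y\le\eps a$.}
When $\pi$ removes an unreserved agent of type $y$, put that agent in a line. Match each reserved arrival to an agent in the line, if there is one. Let $Y$ indicate that the line is nonempty. By Fact~\ref{fact:comp}, $a\avg{Y}\le\lambda_y$.

Let $P$ be the number of present agents of type $y$, and let $j=\lceil\rho_y/\eps\rceil$. The line has length at most $PY\le jY+P(P-1)/j$. Since $E[P(P-1)]\le\rho_y^2$, agents depart from the line unmatched at rate at most
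\[
\mu_y\Big(\frac{j\lambda_y}{a}+\frac{\rho_y^2}{j}\Big)\le\lambda_y\Big(\frac{\lambda_y/\eps+\mu_y}{a}+\eps\Big)\le3\eps\lambda_y .
\]

\medskip\noindent\textbf{Case 2: $\mu_y>\eps a$.}
Then $\mu_x\le\eps^2a\le\eps\mu_y$. Keep at most one reserved agent in a slot. Each arrival of type $y$ takes the occupant of the slot, if there is one, as its private backup. When $\pi$ removes an unreserved agent of type $y$, match that agent to its backup.

The slot fills at rate $a$ and empties at rate $\mu_x+\lambda_y\le2\eps^2a$. So in the long run at most a fraction $2\eps^2$ of arrivals get no backup. A backup departs before its owner with probability $\mu_x/(\mu_x+\mu_y)\le\eps$. The failure rate is again at most $3\eps\lambda_y$.

\medskip
Different types $y$ use disjoint reserves, so these procedures do not interfere. Taking the supremum over $\pi$ gives
\[
\OPT\ge(1-2\eps)\OPT'-3\eps\sum_y\lambda_yo_y .
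\]
Removing every agent on arrival shows that $\sum_y\lambda_yo_y\le\OPT'$. This completes the proof. \qed

\subsection{Parametrizing Lipschitz Functions}\label{app:cube}

We prove Lemma~\ref{lem:cube}. Fix a base point $S_0$ and let $G=\lceil\ln|\Omega|\rceil$. For $0\le j\le J$, define a distribution on $\Omega$ around $S$ by
\[
p_j(S,Y)=\frac{(1+2^{-j})^{-d(S,Y)}}{Z_j(S)},\qquad Z_j(S)=\sum_{Y\in\Omega}(1+2^{-j})^{-d(S,Y)} .
\]
Let $p_{-1}(S,\cdot)$ be the point mass at $S$, and let $p_{J+1}(S,\cdot)$ be the point mass at $S_0$. Define
\begin{equation}\label{eq:A}
(Ac)(S)=\sum_{j=-1}^{J}h_j(S),\qquad h_j(S)=\sum_{Y,Y'\in\Omega}p_j(S,Y)\,p_{j+1}(S,Y')\,d(Y,Y')\,c_{j,Y,Y'} .
\end{equation}

For (a), given a $1$-Lipschitz $h$, take $c_{j,Y,Y'}=(h(Y)-h(Y'))/d(Y,Y')$ when $Y\ne Y'$, and $0$ otherwise. The sum over $j$ telescopes to $h(S)-h(S_0)$.

For (b), let $0\le j\le J$ and put $a_j=\ln(1+2^{-j})\in[2^{-j-1},2^{-j}]$. The entropy of $p_j(S,\cdot)$ equals $a_j\sum_Yp_j(S,Y)d(S,Y)+\ln Z_j(S)$. It is at most $G$, and $Z_j(S)\ge1$. So the mean distance from $S$ under $p_j(S,\cdot)$ is at most $2^{j+1}G$. This bound also holds for $j=-1$ and $j=J+1$. By the triangle inequality,
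\begin{equation}\label{eq:mean}
\sum_{Y,Y'}p_j(S,Y)\,p_{j+1}(S,Y')\,d(Y,Y')\le6\cdot2^jG\qquad(-1\le j\le J).
\end{equation}

Fix distinct $S,S'$, and let $r=d(S,S')\ge1$. If $r\ge2^j/4$, which includes the case $j=-1$, then \eqref{eq:mean} gives
\[
|h_j(S)-h_j(S')|\le12\cdot2^jG\le48Gr .
\]
Suppose instead that $r<2^j/4$. Replacing $S$ by $S'$ changes each numerator and each normalizer of $p_j$ and $p_{j+1}$ by a factor between $e^{-r/2^j}$ and $e^{r/2^j}$. Each product $p_j(S,Y)p_{j+1}(S,Y')$ therefore changes by a relative amount of at most $e^{4r/2^j}-1\le8r/2^j$. By \eqref{eq:mean}, we again have $|h_j(S)-h_j(S')|\le48Gr$. Summing over the $J+2$ values of $j$ proves (b). \qed

\end{document}
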